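\documentclass[12pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\| #1 \|}

\title[Globally stable blowup for wave maps]{A short proof of the global stability of self-similar blowup for supercritical wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 3$ there is an explicit corotational self-similar wave map from $\R^{1+d}$ into $\mathbb S^d$, and Glogi\'c \cite{Glo22} proved that its blowup profile is nonlinearly stable on the whole space. We give a short and self-contained proof of this theorem, for a slightly larger range of Sobolev exponents. The proof includes the mode stability of the profile, which was previously obtained by the quasi-solution method. We derive it, in all dimensions at once, from the triangle inequality and an induction. The same argument shows that the symmetry eigenvalue is simple. Only textbook results are quoted.
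\end{abstract}

\maketitle

\section{Introduction}

\noindent A smooth map $\mc U$ from a time slab in $\R^{1+d}$ into $\mathbb S^d\subseteq\R^{d+1}$ is a \emph{wave map} if
\begin{equation}\label{Eq:WM}
\partial_t^2\,\mc U-\Delta\,\mc U=\big(|\nabla\mc U|^2-|\partial_t\mc U|^2\big)\,\mc U .
\end{equation}
We use normal coordinates on the target. That is, we write $\mc U=\big(\frac{\sin|U|}{|U|}U,\cos|U|\big)$ with $U$ taking values in $\R^d$, and regard \eqref{Eq:WM} as a system for $U$. Maps of the form $U(t,x)=u(t,|x|)\,x$ are called \emph{corotational}. Set
\[
n:=d+2,\qquad b:=d-2 .
\]
A corotational map solves \eqref{Eq:WM} precisely when the radial function $v(t,x):=u(t,|x|)$, $x\in\R^n$, solves
\begin{equation}\label{Eq:NLW}
\partial_t^2v-\Delta v=F(x,v),\qquad F(x,v):=\frac{d-1}{2|x|^3}\big(2|x|v-\sin(2|x|v)\big).
\end{equation}
In the energy-supercritical dimensions $d\geq3$, this equation has the self-similar solutions
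\begin{equation*}
v_T(t,x):=\frac1{T-t}\,\phi\Big(\frac{x}{T-t}\Big),\qquad \phi(\xi):=\frac2{|\xi|}\arctan\frac{|\xi|}{\sqrt b},\qquad T>0;
\end{equation*}
see \cite{TurSpe90,BizBie15}. The corresponding wave maps are $\Phi\big(\frac x{T-t}\big)$, where
\[
\Phi(x):=2\arctan\Big(\frac{|x|}{\sqrt b}\Big)\frac{x}{|x|},\qquad x\in\R^d .
\]
For $T=1$ the initial data are $(\Phi,\Lambda\Phi)$, with $\Lambda:=x\cdot\nabla$.

\subsection{The main result}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{Thm:Main}
Let $d\geq3$ and
\begin{equation}\label{Eq:sk}
\frac d2<s<\frac d2+\frac1{d+1},\qquad k>\frac d2+3,\qquad k\in\mathbb N .
\end{equation}
There are $\varepsilon,\omega>0$ with the following property. If $\varphi_0,\varphi_1:\R^d\to\R^d$ are corotational Schwartz functions with
\[
\norm{(\varphi_0,\varphi_1)}_{\dot H^s\cap\dot H^k(\R^d)\,\times\,\dot H^{s-1}\cap\dot H^{k-1}(\R^d)}<\varepsilon,
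\]
then for some $T>0$ the data $(\Phi,\Lambda\Phi)+(\varphi_0,\varphi_1)$ launch a unique solution $U\in C^\infty([0,T)\times\R^d)$ of \eqref{Eq:WM}, and $|\nabla U(t,0)|\to\infty$ as $t\to T^-$. The remainder $\varphi$ defined by
\begin{equation}\label{Eq:Decomp}
U(t,x)=\Phi\Big(\frac x{T-t}\Big)+\varphi\Big(t,\frac x{T-t}\Big)
\end{equation}
satisfies
\begin{equation}\label{Eq:Decay}
\norm{\varphi(t,\cdot)}_{\dot H^\sigma(\R^d)}+\norm{((T-t)\partial_t+\Lambda)\varphi(t,\cdot)}_{\dot H^{\sigma-1}(\R^d)}\lesssim(T-t)^\omega
\end{equation}
for all $\sigma\in[s,k]$ and $t\in[0,T)$. Moreover, $U(t,(T-t)\,\cdot)\to\Phi$ uniformly on compact sets as $t\to T^-$.
\end{theorem}

\begin{remark}
For $\frac d2<s<\frac d2+\frac1{2d}$ and integers $k>d+2$ this is the main theorem of \cite{Glo22}. All of these exponents satisfy \eqref{Eq:sk}.
\end{remark}

\begin{remark}
Where $|U|<\pi$, equation \eqref{Eq:WM} is the system with Christoffel symbols written in \cite{Glo22}. The form \eqref{Eq:WM} remains meaningful when $\mc U$ passes through the south pole. Uniqueness holds for $\mc U$ among all smooth wave maps, and for $U$ among the corotational ones.
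\end{remark}

\subsection{Related results and discussion}
The stability of $v_T$ in backward lightcones was proved for $d=3$ by Donninger \cite{Don11} and Donninger, Sch\"orkhuber and Aichelburg \cite{DonSchAic12}, conditionally on mode stability, and for odd $d$ by Chatzikaleas, Donninger and Glogi\'c \cite{ChaDonGlo17}. Larger regions of spacetime are treated in \cite{BieDonSch21} and, for all $d\geq 3$, in \cite{DonOst24}. Donninger and Moscatelli \cite{DonMos26a,DonMos26b} recently dealt with perturbations without symmetry. The whole-space theory was introduced in \cite{Glo22}. It has since been adapted to Yang--Mills fields \cite{Glo23} and to perturbed spheres \cite{DonSchWit25}.

The hardest ingredient in the results on wave maps is the absence of unstable modes. It was established for $d=3$ by Costin, Donninger and Xia \cite{CosDonXia16}, and for all $d\geq3$ by Costin, Donninger and Glogi\'c \cite{CosDonGlo17}, using the quasi-solution method of \cite{CosDonGloHua16}; see also the survey \cite{Don23}. In that method one fits an approximate solution to a recurrence relation. One then concludes by means of Poincar\'e's theorem on difference equations, the Routh--Hurwitz criterion, the Phragm\'en--Lindel\"of principle and the expansion of large polynomials. The cases $d=3$, $d=4$ and $d\geq5$ are handled separately. As far as we know, no simpler proof has appeared.

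We keep the strategy of \cite{Glo22}: the same variables and function spaces, a compact perturbation argument, and the Lyapunov--Perron method with adjustment of the blowup time, which comes from the work of Donninger and Sch\"orkhuber. The simplifications are the following.
\begin{enumerate}
\item \emph{Mode stability.} This is quoted in \cite{Glo22} from \cite{CosDonGlo17}. Here it follows from a short induction, uniform in $d$ and in the spectral parameter, which uses none of the tools just listed.
\item \emph{Simplicity of the eigenvalue $1$.} The analysis of singular integrals in \cite{Glo22} is replaced by evaluating a first order equation on the lightcone.
\item \emph{The nonlinearity.} One pointwise bound and the Leibniz rule replace the case distinctions in the Schauder estimate of \cite{Glo22}. The same bound gives the compactness of the potential.
\item \emph{The linear flow and smoothness.} The free semigroup is a rescaling of the wave propagator, and smoothness is a local question in the physical variables. These standard observations make the Lumer--Phillips theorem, the degenerate resolvent equation and the restriction of semigroups unnecessary.
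\end{enumerate}

Several ideas in (1)--(3) are borrowed. The supersymmetric removal of the eigenvalue $1$, and the resulting equation, are those of \cite{CosDonXia16,CosDonGloHua16,CosDonGlo17}; we only shorten the derivation by writing the transformation as a Lorentz boost. That this equation also governs the multiplicity was noticed in \cite{ChaDonGlo17}. The M\"obius variable and the passage to Taylor coefficients go back to Bizo\'n \cite{Biz05}; see also \cite{BizBie15}. For $d=3$ our recurrence is, up to normalization, the one in \cite{CosDonGlo17}. What appears to be new is its factored form \eqref{Eq:Rec}, to which a dominance argument like the \'Sleszy\'nski--Pringsheim test for continued fractions applies. Moving factors between the outer coefficients of such a recurrence has a precedent in the mode analysis of black holes \cite{CasTei22}. Finally, the pointwise bound is Strauss' radial lemma \cite{Str77} for derivatives, a version of which is also central to \cite{Glo22}.

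\subsection{Some history on blowup for wave maps}
Self-similar blowup for $d=3$ was discovered by Shatah \cite{Sha88}. The closed form is due to Turok and Spergel \cite{TurSpe90} for $d=3$, and to Bizo\'n and Biernat \cite{BizBie15} for $d\geq4$. Numerical experiments \cite{BizChmTab00,BizBie15} suggest that $\Phi$ describes generic corotational blowup. For the critical dimension and the general Cauchy theory we refer to \cite{ShaStr98} and the overview in \cite{Glo22}.

\subsection{Outline of the proof of the main result}
In Section \ref{Sec:Sim} we write the equation for the perturbation in similarity variables, and in Section \ref{Sec:Setup} we prove the required facts about the function spaces. Section \ref{Sec:Semi} shows that the linearized flow is generated by a compact perturbation of the generator of a decaying semigroup. It therefore decays up to finitely many modes. Section \ref{Sec:Spec}, the core of the paper, shows that the only such mode is the one caused by time translation. After estimating the nonlinearity in Section \ref{Sec:Nonlin}, we construct decaying solutions in Section \ref{Sec:Strong}, where $T$ is found by the intermediate value theorem. Section \ref{Sec:Class} concludes the proof.

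\subsection{Notation and conventions}
We fix $d,s,k$ as in Theorem \ref{Thm:Main} and put $\delta:=s-\frac d2$. Implicit constants may depend on $d,s,k$. The Fourier transform $\mc F$ is unitary, and $\norm f_{\dot H^\sigma}$ is the $L^2$-norm of $|\cdot|^\sigma\mc Ff$ on the complement of the origin. We write $\B_R$ for the ball $\{|x|<R\}$ in $\R^n$, and $|\nabla^jf|^2:=\sum_{i_1,\dots,i_j}|\partial_{i_1}\cdots\partial_{i_j}f|^2$. The last function is radial whenever $f$ is.

\section{Equation in similarity variables}\label{Sec:Sim}

\noindent For $T>0$, $0\leq t<T$ and $a>0$ let
\[
\tau:=\ln\frac T{T-t},\qquad \xi:=\frac x{T-t},\qquad \mb R_a(u_1,u_2):=\big(a\,u_1(a\,\cdot),\,a^2u_2(a\,\cdot)\big).
\]
We look for solutions of \eqref{Eq:NLW} of the form $v=v_T+w$, and describe $w$ by
\begin{equation}\label{Def:Psi}
\Psi(\tau)=(\psi_1(\tau),\psi_2(\tau)):=\mb R_{T-t}\big(w(t,\cdot),\partial_tw(t,\cdot)\big).
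\end{equation}
Define
\[
g(\xi):=\frac1{|\xi|^2+b},\qquad V:=\partial_vF(\cdot,\phi)=8b(d-1)g^2,\qquad N(u):=F(\cdot,\phi+u)-F(\cdot,\phi)-Vu .
\]
Since $F(x/a,av)=a^3F(x,v)$, equation \eqref{Eq:NLW} is equivalent to
\begin{equation}\label{Eq:w}
\partial_t^2w-\Delta w-\frac{V(\xi)}{(T-t)^2}\,w=\frac{f(\tau)(\xi)}{(T-t)^3}
\end{equation}
with $f(\tau)=N(\psi_1(\tau))$. Differentiating \eqref{Eq:NLW} in $t$ shows that
\begin{equation}\label{Eq:Gauge}
w=\frac{\partial_tv_T}{2\sqrt b}=\frac1{|x|^2+b(T-t)^2}
\end{equation}
solves \eqref{Eq:w} with $f=0$. For $T=1$ this solution corresponds to $\Psi(\tau)=e^\tau\mb g$, where $\mb g:=(g,2bg^2)$.

The Cauchy data of $v_T$ at $t=0$ are $\mb R_T^{-1}\boldsymbol\phi$, where $\boldsymbol\phi:=(\phi,2\sqrt b\,g)$. From $(1+\Lambda)\phi=2\sqrt b\,g$ and $(2+\Lambda)g=2bg^2$ we get $a\,\partial_a\mb R_a\boldsymbol\phi=2\sqrt b\,\mb R_a\mb g$. Hence $v$ has the data $\boldsymbol\phi+\mb v$ exactly when $\Psi(0)$ equals
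\begin{equation}\label{Def:U}
\mb U(\mb v,T):=\mb R_T(\boldsymbol\phi+\mb v)-\boldsymbol\phi=\mb R_T\mb v+2\sqrt b\int_1^T\mb R_a\mb g\,\frac{da}a .
\end{equation}

\section{Functional setup}\label{Sec:Setup}

\noindent We work in the complex Hilbert spaces
\[
X:=\dot H^s_{\rm rad}\cap\dot H^k_{\rm rad}(\R^n),\qquad Y:=\dot H^{s-1}_{\rm rad}\cap\dot H^{k-1}_{\rm rad}(\R^n),\qquad\mc H:=X\times Y,
\]
whose squared norms are the sums of the squared constituent norms. The norm of $\mc H$ is denoted by $\norm\cdot$. Radial test functions are dense in $X$ and $Y$, and each of these spaces controls the intermediate homogeneous norms. Since $s<\frac n2<k-2$, the Cauchy--Schwarz inequality on the Fourier side gives $X\hookrightarrow C_b^2(\R^n)$ and $Y\hookrightarrow C_b^1(\R^n)$. In particular, $\norm u_{H^k(\B_R)}\lesssim_R\norm u_X$. By the one-dimensional Sobolev embedding, elements of $X$ are of class $C^{k-1}$ away from the origin.

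To a radial function $u$ on $\R^n$ we associate the corotational map $Ju(x):=u(x,0,0)\,x$ on $\R^d$. For radial Schwartz functions, Bochner's relation \cite[Chapter IV, Theorem 3.10]{SteWei71} states that $\mc F_{\R^d}Ju=-iJ\mc F_{\R^n}u$. Integration in polar coordinates then gives
\begin{equation}\label{Eq:J}
\norm{Ju}_{\dot H^\sigma(\R^d)}=c_d\norm u_{\dot H^\sigma(\R^n)},\qquad c_d^2:=|\mathbb S^{d-1}|/|\mathbb S^{d+1}| .
\end{equation}
By density, this extends to $u\in X$, $\sigma\in[s,k]$, and to $u\in Y$, $\sigma\in[s-1,k-1]$.

Fix a radial $\chi_0\in C_c^\infty(\B_2)$ that equals $1$ on $\B_1$, and let $\chi_\nu:=\chi_0(2^{-\nu}\cdot)-\chi_0(2^{1-\nu}\cdot)$ for $\nu\geq1$, so that $\sum_{\nu\geq0}\chi_\nu=1$. Suppose that $f$ is smooth and radial, with $|\nabla^jf|\lesssim_j(1+|x|)^{-m-j}$ for all $j$. By scaling, $\norm{\chi_\nu f}_{\dot H^\sigma}\lesssim2^{\nu(n/2-m-\sigma)}$ for $0\leq\sigma\leq k$. Summing over $\nu$, we see that $f\in X\cap Y$ if $m\geq2$. Thus $\mb g\in\mc H$.

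Outside the unit ball we use only pointwise estimates. Let
\[
p:=\lfloor d/2\rfloor-1,\qquad\kappa(j):=(1-\delta)\min\{j,p\},\qquad[f]_m:=\max_{0\leq j\leq k-1}\ \sup_{|x|\geq1}\,|x|^{m+\kappa(j)}|\nabla^jf(x)| .
\]
The function $\kappa$ is subadditive, so the Leibniz rule yields
\begin{equation}\label{Eq:Product}
[f_1f_2]_{m_1+m_2}\lesssim[f_1]_{m_1}[f_2]_{m_2}.
\end{equation}
As $\kappa(j)\leq j$, the quantities $[\,|\cdot|^{-1}]_1$, $[V]_{2-\delta}$ and $\sup_\nu[\chi_\nu]_0$ are finite.

\begin{lemma}\label{Lem:Pointwise}
The following statements hold.
\begin{itemize}
\item[\rm(i)] If $u\in X$, then $[u]_{1-\delta}\lesssim\norm u_X$. If $u$ is also real-valued, then
\[
[\sin(2|\cdot|u)]_0\lesssim(1+\norm u_X)^{k-1}.
\]
\item[\rm(ii)] There is $\gamma>0$ such that $\norm{\chi_\nu f}_Y\lesssim2^{-\gamma\nu}[f]_{3-2\delta}$ for all $\nu\geq1$ and all radial $f\in C^{k-1}(\R^n\setminus\{0\})$. Consequently, $f\in Y$ and
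\[
\norm f_Y\lesssim\norm f_{H^{k-1}(\B_2)}+[f]_{3-2\delta}
\]
whenever the right-hand side is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $e_j:=\max\{s-j,0\}$. Hardy's inequality $\norm{|\cdot|^{-e}f}_{L^2}\lesssim\norm f_{\dot H^e}$, valid for $0\leq e<\frac n2$, gives $\norm{|\cdot|^{-e_j}\nabla^ju}_{L^2}\lesssim\norm u_X$ for $0\leq j\leq k$. Let $u$ be a radial test function and $j\leq k-1$. We integrate the derivative of the radial function $|\nabla^ju|^2$ from $|x|$ to infinity and apply the Cauchy--Schwarz inequality:
\[
|\nabla^ju(x)|^2\lesssim\int_{|y|>|x|}|y|^{1-n}|\nabla^ju|\,|\nabla^{j+1}u|\,dy\lesssim|x|^{1-n+e_j+e_{j+1}}\norm u_X^2 .
\]
Here we used that the last exponent is negative. Indeed, $p+1=\lfloor s\rfloor$, so it equals $-2-2(j-\delta)$ if $j\leq p$, and is at most $-d\leq-2-2p$ if $j>p$. By density we obtain the first of the bounds
\[
|\nabla^ju(x)|\lesssim|x|^{-1-\min\{j-\delta,p\}}\norm u_X,\qquad|\nabla^j(|x|u(x))|\lesssim|x|^{-\min\{j-\delta,p\}}\norm u_X
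\]
for all $u\in X$ and $|x|\geq1$. The second follows from the first by the Leibniz rule.

Since $\min\{j-\delta,p\}\geq\kappa(j)-\delta$, we get $[u]_{1-\delta}\lesssim\norm u_X$. For $j\geq1$ we even have $\min\{j-\delta,p\}\geq\kappa(j)$. A derivative of order $j$ of $\sin(2|x|u)$ is a sum of bounded functions times products of derivatives of $|x|u$, whose orders are positive and add up to $j$. The subadditivity of $\kappa$ thus gives the second claim.

(ii) For $j\in\{p,k-1\}$ we have $\kappa(j)=(1-\delta)p$. The support of $\chi_\nu$ lies in $\{2^{\nu-1}\leq|x|\leq2^{\nu+1}\}$, so \eqref{Eq:Product} implies $\norm{\nabla^j(\chi_\nu f)}_{L^2}\lesssim2^{-\gamma\nu}[f]_{3-2\delta}$ with
\[
\gamma:=3-2\delta+(1-\delta)p-\frac n2=(1-\delta)(p+2)-\frac d2\geq\frac{1-(d+1)\delta}2>0 .
\]
As $p\leq s-1\leq k-1$, these two norms control $\norm{\chi_\nu f}_Y$. The last assertion follows by summing over $\nu\geq0$.
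\end{proof}

\section{Existence of the semigroups on $\mc H$}\label{Sec:Semi}

\noindent Let $\mb W(t)$ be the propagator of the free wave equation on $\R^n$. It is a strongly continuous unitary group on $\mc H$. The dilations $\mb R_a$ are strongly continuous in $a$ and multiply the norm of $\dot H^\sigma\times\dot H^{\sigma-1}(\R^n)$ by $a^{\sigma-d/2}$. Furthermore, $\mb W(t)\mb R_a=\mb R_a\mb W(at)$. It follows that
\[
\mb S_0(\tau):=\mb R_{e^{-\tau}}\mb W(1-e^{-\tau}),\qquad\tau\geq0,
\]
is a strongly continuous semigroup on $\mc H$, with $\norm{\mb S_0(\tau)}\leq e^{-\delta\tau}$. We denote its generator by $\mb L_0$.

\begin{lemma}\label{Lem:Compact}
The operator $\mb L'(u_1,u_2):=(0,Vu_1)$ is compact on $\mc H$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $u\mapsto\chi_\nu Vu$ is compact from $X$ to $H^{k-1}_{\rm rad}(\R^n)\hookrightarrow Y$. By Lemma \ref{Lem:Pointwise} and \eqref{Eq:Product}, $\norm{\chi_\nu Vu}_Y\lesssim2^{-\gamma\nu}[V]_{2-\delta}\norm u_X$ for $\nu\geq1$. So the sum over $\nu$ converges in operator norm.
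\end{proof}

In particular, $\mb L:=\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S(\tau)$, which preserves real-valued functions. We will not need a description of $\mc D(\mb L)$, because the next lemma lets us return to the wave equation.

\begin{lemma}\label{Lem:Duhamel}
Let $T>0$, $\Psi\in C([0,\infty),\mc H)$ and $f\in C([0,\infty),Y)$. Then
\begin{equation}\label{Eq:Duhamel}
\Psi(\tau)=\mb S(\tau)\Psi(0)+\int_0^\tau\mb S(\tau-\tau')\big(0,f(\tau')\big)\,d\tau'\qquad\text{for all }\tau\geq0
\end{equation}
if and only if $\Psi$ has the form \eqref{Def:Psi} for a solution $w$ of \eqref{Eq:w}.
\end{lemma}

\begin{proof}
By variation of constants, \eqref{Eq:Duhamel} is equivalent to the same identity with $\mb S_0$ and $f+V\psi_1$ in place of $\mb S$ and $f$. Apply $\mb R_{T-t}^{-1}$ to that identity, and use
\[
\mb R_{T-t}^{-1}\,\mb S_0(\tau-\tau')=\mb W(t-t')\,\mb R_{T-t'}^{-1},\qquad d\tau'=\frac{dt'}{T-t'} .
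\]
The result is the usual Duhamel formula for \eqref{Eq:w}, with the potential term counted as a source.
\end{proof}

\section{Spectral analysis of $\mb L$}\label{Sec:Spec}

\noindent Lemma \ref{Lem:Duhamel} and \eqref{Eq:Gauge} show that $\mb S(\tau)\mb g=e^\tau\mb g$. In this section we prove that $\mb g$ is the only obstruction to decay.

\begin{proposition}\label{Prop:Spec}
Every eigenvector or generalized eigenvector of $\mb L$ belonging to an eigenvalue $\la$ with $\Re\la\geq0$ is a multiple of $\mb g$.
\end{proposition}

For the proof we take $T=1$ and replace $t$ by $1-t$. Thus, in this section only, $t=e^{-\tau}\in(0,1)$ is the time remaining until blowup. For $r=|x|>0$ let
\[
Q:=r^2+bt^2,\qquad K:=t\,\partial_r+r\,\partial_t,\qquad\Box_m:=\partial_t^2-\partial_r^2-\frac{m-1}r\partial_r .
\]
Equation \eqref{Eq:w} with $f=0$ now reads
\begin{equation}\label{Eq:Lin}
\Box_{d+2}\,w=\frac{8b(d-1)t^2}{Q^2}\,w,
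\end{equation}
and \eqref{Eq:Gauge} is the solution $1/Q$. We first remove this solution with the help of the boost $K$.

\begin{lemma}\label{Lem:Boost}
If $w$ is a $C^3$ solution of \eqref{Eq:Lin}, then $h:=\dfrac{K(Qw)}{rQ}$ solves
\begin{equation}\label{Eq:Partner}
\Box_{d+4}\,h=\frac{4(d-1)}Q\,h .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $r^{\frac{m-1}2}\,\Box_m\,r^{-\frac{m-1}2}=\Box_1+\frac{(m-1)(m-3)}{4r^2}$. Hence $\zeta:=r^{\frac{d+1}2}w$ and $\zeta_0:=r^{\frac{d+1}2}/Q$ both solve
\[
\Box_1\zeta=P\zeta,\qquad P:=\frac{8b(d-1)t^2}{Q^2}-\frac{d^2-1}{4r^2}.
\]
The function
\[
\beta:=\frac{K\zeta_0}{\zeta_0}=\frac{(d+1)t}{2r}-\frac{2(d-1)rt}Q
\]
is homogeneous of degree zero. Therefore $r\beta_r=-t\beta_t$, and $\beta_t\zeta_t-\beta_r\zeta_r=r^{-1}\beta_tK\zeta$. Since $K$ commutes with $\Box_1$, it follows that
\[
\Box_1(K-\beta)\zeta=\Big(P-\frac{2\beta_t}r\Big)(K-\beta)\zeta+E\zeta,\qquad E:=KP-\Box_1\beta-\frac{2\beta\beta_t}{r}.
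\]
The same identity holds for $\zeta_0$, which is positive and annihilated by $K-\beta$. Thus $E=0$. It remains to note that
\[
(K-\beta)\zeta=\zeta_0K(\zeta/\zeta_0)=r^{\frac{d+3}2}h,\qquad P-\frac{2\beta_t}r=\frac{4(d-1)}Q-\frac{(d+3)(d+1)}{4r^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Absence of unstable modes]\label{Lem:Modes}
Let $\Re\la\geq0$, and let $\tilde h\in C^{k-2}(0,\infty)$ be bounded near $0$. If $h=t^{-2-\la}\,\tilde h(r/t)$ solves \eqref{Eq:Partner}, then $\tilde h=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The equation.} Put
\[
z:=\frac{r^2}Q,\qquad a_j:=j+1+\frac\la2,\qquad D_j:=ba_j+2j+d+1-\frac{d-1}{a_j}.
\]
By homogeneity, $h=Q^{-a_0}y(z)$, where $y\in C^{k-2}(0,1)$ is bounded near $0$. Equation \eqref{Eq:Partner} becomes $\mc Ay=0$ for the second order ordinary differential operator
\[
\mc Ay:=(d-1)y-\tfrac14Q^{1+a_0}\,\Box_{d+4}\big(Q^{-a_0}y(z)\big).
\]
Differentiating $Q^{-a_0}z^j=r^{2j}Q^{-a_j}$ and using $bt^2=Q-r^2$, we find
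\begin{equation}\label{Eq:Monomial}
\mc Az^j=j\big(j+1+\tfrac d2\big)z^{j-1}-a_jD_j\,z^j+(d-1)a_ja_{j+1}\,z^{j+1}.
\end{equation}
This determines the coefficients of $\mc A$. With $z_1:=\frac1{d-1}$, which corresponds to the lightcone $r=t$, the equation is
\[
y''+\bigg(\frac{d+4}{2z}+\frac{\la-\frac{d-3}2}{z-z_1}+\frac1{2(z-1)}\bigg)y'+\frac{a_0(a_1z-z_1D_0)}{z(z-z_1)(z-1)}\,y=0 .
\]

\emph{Step 2: Analyticity.} The Frobenius indices at $0$ are $0$ and $-1-\frac d2$, so the bounded solution $y$ is analytic there. The indices at $z_1$ are $0$ and $\frac{d-1}2-\la$, and both have real part less than $k-2$. A solution that fails to be analytic at $z_1$, because of a power or a logarithm, therefore has an unbounded derivative of order $k-2$. So the restrictions of $y$ to the two sides of $z_1$ extend analytically across $z_1$. The two extensions agree, since their difference is a solution that vanishes at $z_1$ to an order exceeding the real parts of both indices.

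Thus $y$ is analytic along $[0,1)$. The upper and lower halves of the unit disc contain no singular points, so $y$ extends to both. These extensions match along $(-1,0)$, because they do so near $0$. Hence
\[
y(z)=\sum_{j\geq0}y_jz^j\qquad\text{for }|z|<1 .
\]

\emph{Step 3: Growth of the coefficients.} By \eqref{Eq:Monomial}, with $y_{-1}:=0$,
\begin{equation}\label{Eq:Rec}
(j+1)\big(j+2+\tfrac d2\big)\,y_{j+1}=a_j\big(D_jy_j-(d-1)a_{j-1}y_{j-1}\big),\qquad j\geq0 .
\end{equation}
From $|a_j|\geq\Re a_j\geq j+1$ we get
\begin{equation}\label{Eq:D}
|D_j|\geq\Re D_j\geq d(j+1)+\frac{(d-1)j}{j+1}.
\end{equation}
We claim that
\begin{equation}\label{Eq:Ind}
\tfrac d2(j+1)|y_j|\geq(d-1)|a_{j-1}y_{j-1}|\qquad\text{for all }j\geq1 .
\end{equation}
For $j=1$ this holds because $(d+4)|y_1|\geq2d\,|a_0y_0|$ and $2d^2\geq(d-1)(d+4)$. If it holds for some $j\geq1$, then \eqref{Eq:Rec}, \eqref{Eq:D} and the triangle inequality give
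\[
(j+1)\big(j+2+\tfrac d2\big)|y_{j+1}|\geq m_j|a_jy_j|,\qquad m_j:=\frac d2(j+1)+\frac{(d-1)j}{j+1}.
\]
This implies \eqref{Eq:Ind} for $j+1$, since
\begin{align*}
\tfrac d2(j+2)m_j-(d-1)(j+1)\big(j+2+\tfrac d2\big)&=\frac{(d-2)^2}4(j+1)(j+2)-\frac{d(d-1)}{2(j+1)}\\
&\geq\frac{6(d-2)^2-d(d-1)}4=\frac{(d-3)(5d-8)}4\geq0 .
\end{align*}
Iterating \eqref{Eq:Ind} and using $|a_{j-1}|\geq j$, we arrive at
\[
|y_j|\geq\frac1{j+1}\Big(2-\frac2d\Big)^j|y_0|\geq\frac1{j+1}\Big(\frac43\Big)^j|y_0| .
\]
The series converges in the unit disc, so $y_0=0$. Then $y=0$ by \eqref{Eq:Rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Spec}]
Suppose that $\Re\la\geq0$ and $\mb L\mb u=\la\mb u+\mu\mb g$, where $\mu\in\mathbb C$, and $\mu=0$ unless $\la=1$. It suffices to show that $\mu=0$ and $\mb u\in\mathbb C\mb g$: this identifies the eigenvectors and excludes Jordan chains.

Write the first component of $\mb u\in\mc H$ as $Z(|\cdot|)\,g$. Then $Z\in C^{k-1}(0,\infty)$, and $Z'(\rho)=O(\rho)$ as $\rho\to0$ because $X\hookrightarrow C^2_b$. We have $\mb S(\tau)\mb u=e^{\la\tau}(\mb u+\mu\tau\mb g)$. By Lemma \ref{Lem:Duhamel}, the function
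\[
w=\frac{t^{1-\la}Z(r/t)-\mu\ln t}Q
\]
solves \eqref{Eq:Lin}. Lemma \ref{Lem:Boost} transforms it into the solution $t^{-2-\la}\,\tilde h(r/t)$ of \eqref{Eq:Partner}, where
\[
\tilde h(\rho)=\frac{(1-\rho^2)Z'(\rho)+(1-\la)\rho Z(\rho)-\mu\rho}{\rho(\rho^2+b)} .
\]
Lemma \ref{Lem:Modes} applies and yields
\[
(1-\rho^2)Z'+(1-\la)\rho Z=\mu\rho\qquad\text{on }(0,\infty).
\]
If $\la=1$, then evaluation at $\rho=1$ gives $\mu=0$, and so $Z$ is constant. If $\la\neq1$, then on each side of $\rho=1$ the function $Z$ is a multiple of $|1-\rho^2|^{(1-\la)/2}$. The derivative of this power is unbounded near $\rho=1$, so $Z=0$. In both cases $\mu=0$ and $w$ is a multiple of $1/Q$. By \eqref{Def:Psi}, $\mb u$ is then a multiple of $\mb g$.
\end{proof}

\begin{proposition}[Decay modulo the symmetry mode]\label{Prop:Decay}
There are $\omega>0$ and a bounded linear functional $\ell$ on $\mc H$, with $\ell(\mb g)=1$ and real on real-valued pairs, such that
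\[
\widetilde{\mb S}(\tau)\mb u:=\mb S(\tau)\mb u-e^\tau\ell(\mb u)\,\mb g
\]
satisfies $\norm{\widetilde{\mb S}(\tau)\mb u}\lesssim e^{-\omega\tau}\norm{\mb u}$ for all $\mb u\in\mc H$ and $\tau\geq0$.
\end{proposition}

\begin{proof}
We use two standard facts about strongly continuous semigroups. First, a compact perturbation of the generator does not change the essential growth bound \cite[Proposition IV.2.12]{EngNag00}. Second, if this bound is negative, then the generalized eigenvectors for the eigenvalues with $\Re\la\geq0$ span a finite-dimensional space, which has a closed invariant complement on which the semigroup decays exponentially in norm \cite[Theorem V.3.1]{EngNag00}.

By Lemma \ref{Lem:Compact}, the essential growth bound of $\mb S$ is at most $-\delta$. By Proposition \ref{Prop:Spec}, the finite-dimensional space is $\mathbb C\mb g$. Let $\mb u\mapsto\ell(\mb u)\mb g$ be the projection onto it along the invariant complement. This gives the estimate, and the reality of $\ell$ follows from $\ell(\mb u)\mb g=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)\mb u$.
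\end{proof}

\section{Estimates of the nonlinearity}\label{Sec:Nonlin}

\noindent From here on all functions are real-valued, and $X$, $Y$, $\mc H$ stand for the real subspaces. Let $\mb N(u_1,u_2):=(0,N(u_1))$, so that $\mb N(0)=0$.

\begin{lemma}\label{Lem:Nonlin}
The operator $\mb N$ maps the closed unit ball of $\mc H$ into $\mc H$, and on this ball
\[
\norm{\mb N(\mb u)-\mb N(\tilde{\mb u})}\lesssim\big(\norm{\mb u}+\norm{\tilde{\mb u}}\big)\norm{\mb u-\tilde{\mb u}} .
\]
\end{lemma}

\begin{proof}
Let $u,\tilde u$ lie in the unit ball of $X$, and put $u_\alpha:=\tilde u+\alpha(u-\tilde u)$. Two applications of the fundamental theorem of calculus give
\[
N(u)-N(\tilde u)=2(d-1)\int_0^1\!\!\int_0^1G_{\alpha,\theta}\,u_\alpha\,(u-\tilde u)\,d\theta\,d\alpha,\qquad G_{\alpha,\theta}:=\frac{\sin\big(2|x|(\phi+\theta u_\alpha)\big)}{|x|}.
\]
We have $|\nabla^j\phi|\lesssim_j(1+|x|)^{-1-j}$. As in Section \ref{Sec:Setup}, this gives $\norm{\chi_\nu\phi}_X\lesssim2^{-\delta\nu}$, and so $\phi\in X$. Thus $\phi+\theta u_\alpha$ ranges over a bounded subset of $X$.

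The function $G_{\alpha,\theta}$ is an everywhere convergent power series in $|x|^2$ and $\phi+\theta u_\alpha$. It is therefore bounded in the Banach algebra $H^k(\B_2)$. Moreover, $[G_{\alpha,\theta}]_1\lesssim1$ by Lemma \ref{Lem:Pointwise}(i) and \eqref{Eq:Product}. Using the algebra property, Lemma \ref{Lem:Pointwise}(i) and \eqref{Eq:Product} once more for the two remaining factors, we obtain
\[
\norm{N(u)-N(\tilde u)}_{H^k(\B_2)}+[N(u)-N(\tilde u)]_{3-2\delta}\lesssim\big(\norm u_X+\norm{\tilde u}_X\big)\norm{u-\tilde u}_X .
\]
Lemma \ref{Lem:Pointwise}(ii) completes the proof.
\end{proof}

\section{Construction of strong solutions}\label{Sec:Strong}

\noindent We now solve the equation for the perturbation in its integral form
\begin{equation}\label{Eq:Strong}
\Psi(\tau)=\mb S(\tau)\mb U(\mb v,T)+\int_0^\tau\mb S(\tau-\tau')\mb N(\Psi(\tau'))\,d\tau' .
\end{equation}
With $\omega$ from Proposition \ref{Prop:Decay}, let $\mc X$ be the Banach space of all $\Psi\in C([0,\infty),\mc H)$ for which $\norm\Psi_{\mc X}:=\sup_{\tau\geq0}e^{\omega\tau}\norm{\Psi(\tau)}$ is finite.

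\begin{theorem}\label{Thm:Strong}
For every sufficiently small $\mb v\in\mc H$ there are $T\in[\frac12,\frac32]$ and a solution $\Psi$ of \eqref{Eq:Strong} with $\norm\Psi_{\mc X}\leq1$.
\end{theorem}

\begin{proof}
For $\mb u\in\mc H$ and $\Psi$ in the unit ball of $\mc X$ define
\[
\mb K_{\mb u}(\Psi)(\tau):=\widetilde{\mb S}(\tau)\mb u+\int_0^\tau\widetilde{\mb S}(\tau-\tau')\mb N(\Psi(\tau'))\,d\tau'-\mb g\int_\tau^\infty e^{\tau-\tau'}\ell\big(\mb N(\Psi(\tau'))\big)\,d\tau' .
\]
Then $\mb K_0(0)=0$. By Proposition \ref{Prop:Decay} and Lemma \ref{Lem:Nonlin}, there is $C\geq1$ such that
\[
\norm{\mb K_{\mb u}(\Psi)-\mb K_{\tilde{\mb u}}(\widetilde\Psi)}_{\mc X}\leq C\norm{\mb u-\tilde{\mb u}}+C\big(\norm\Psi_{\mc X}+\norm{\widetilde\Psi}_{\mc X}\big)\norm{\Psi-\widetilde\Psi}_{\mc X}.
\]
For $\norm{\mb u}\leq\frac1{8C^2}$, the map $\mb K_{\mb u}$ is thus a contraction, with constant $\frac12$, of the closed ball of radius $\frac1{4C}$ in $\mc X$. Its fixed point $\Psi_{\mb u}$ is a $2C$-Lipschitz function of $\mb u$ and vanishes for $\mb u=0$. By the definition of $\widetilde{\mb S}$,
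\[
\Psi_{\mb u}(\tau)=\mb S(\tau)\mb u+\int_0^\tau\mb S(\tau-\tau')\mb N(\Psi_{\mb u}(\tau'))\,d\tau'-c(\mb u)\,e^\tau\mb g,
\]
where the real number
\[
c(\mb u):=\ell(\mb u)+\int_0^\infty e^{-\tau'}\ell\big(\mb N(\Psi_{\mb u}(\tau'))\big)\,d\tau'=\ell(\mb u)+O(\norm{\mb u}^2)
\]
depends continuously on $\mb u$. It remains to find $T$ with $c(\mb U(\mb v,T))=0$.

Let $|T-1|\leq\eta$ and $\norm{\mb v}\leq\eta^2$. By \eqref{Def:U} and the strong continuity of $\mb R_a$, the pair $\mb U(\mb v,T)\in\mc H$ is continuous in $T$, and
\[
\mb U(\mb v,T)=2\sqrt b\,(T-1)\,\mb g+o(\eta)\qquad\text{as }\eta\to0,
\]
uniformly in $\mb v$ and $T$. Hence $c(\mb U(\mb v,T))=2\sqrt b\,(T-1)+o(\eta)$. For a fixed small $\eta$, this function of $T$ is negative at $1-\eta$ and positive at $1+\eta$, so it vanishes in between.
\end{proof}

\section{Upgrade to classical solutions}\label{Sec:Class}

\begin{proposition}\label{Prop:Smooth}
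Let $\mb v$, $T$ and $\Psi$ be as in Theorem \ref{Thm:Strong}, and suppose that $\mb v$ is smooth. Then $\Psi$ has the form \eqref{Def:Psi}, where $v=v_T+w$ belongs to $C^\infty([0,T)\times\R^n)$ and solves \eqref{Eq:NLW} with the data $\boldsymbol\phi+\mb v$.
\end{proposition}

\begin{proof}
Everything except smoothness follows from Lemma \ref{Lem:Duhamel} and Section \ref{Sec:Sim}. We also know that
\begin{equation}\label{Eq:Reg}
(v,\partial_tv)\in C\big([0,T),H^m_{\rm loc}\times H^{m-1}_{\rm loc}\big)
\end{equation}
for $m=k$. Assume \eqref{Eq:Reg} for some $m\geq k$. Since $F$ is an entire function of $(|x|^2,v)$ and $H^m(\B_R)$ is an algebra, we have $F(\cdot,v)\in C([0,T),H^m_{\rm loc})$. The data are smooth, so Duhamel's formula and finite speed of propagation give \eqref{Eq:Reg} for $m+1$. Thus \eqref{Eq:Reg} holds for every $m$, and the higher time derivatives are obtained from \eqref{Eq:NLW}.
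\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
For $i=0,1$, the first component of $\varphi_i(r,0,\dots,0)/r$ is an even Schwartz function of $r$. It therefore defines a radial Schwartz function $f_i$ on $\R^n$, and $\varphi_i=Jf_i$. If $\varepsilon$ is small, then by \eqref{Eq:J} we may apply Theorem \ref{Thm:Strong} and Proposition \ref{Prop:Smooth} to $\mb v:=(f_0,f_1)$. Since $J\phi=\Phi$ and $J(2\sqrt b\,g)=\Lambda\Phi$, the map $U(t,\cdot):=Jv(t,\cdot)$ is a smooth solution of \eqref{Eq:WM} with the prescribed data. Smooth solutions of \eqref{Eq:WM} and of \eqref{Eq:NLW} are determined by their data, by the energy estimate for the difference in backward lightcones and Gronwall's inequality.

By \eqref{Def:Psi} and the chain rule, the remainder in \eqref{Eq:Decomp} satisfies
\[
\varphi(t,\cdot)=J\psi_1(\tau),\qquad\big((T-t)\partial_t+\Lambda\big)\varphi(t,\cdot)=J\psi_2(\tau).
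\]
As $\norm{\Psi(\tau)}\leq e^{-\omega\tau}\lesssim(T-t)^\omega$, the identity \eqref{Eq:J} gives \eqref{Eq:Decay}. The embedding $X\hookrightarrow L^\infty$ yields $|\varphi(t,x)|\lesssim|x|(T-t)^\omega$, and hence the convergence on compact sets. Finally, $\nabla U(t,0)$ is $v(t,0)$ times the identity matrix, and
\[
(T-t)\,v(t,0)=\phi(0)+\psi_1(\tau)(0)\to\frac2{\sqrt b}\qquad\text{as }t\to T^- .
\]
So $U$ blows up at the origin at time $T$.
\end{proof}

\end{document}
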